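# Lower regularity by summing Cantor measures: a short proof of the Käenmäki–Lehrbäck theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Lehrbäck proved that a uniformly perfect complete metric space with the finite doubling property carries fully supported measures whose lower regularity dimension is arbitrarily close to the lower dimension of the space. We give a one-page proof from the definitions: put a Cantor measure through each point of a dense sequence, and add these measures. The proof needs only completeness and separability, and it prescribes the dimension exactly. In two independent supplements, we show that the lower dimension itself need not be attained, answering a question of Käenmäki and Lehrbäck, and we reprove the doubling version of the theorem.

## 1. Introduction

Let $(X,d)$ be a metric space with at least two points. Balls are closed, and $N(x,R,r)$ is the least number, possibly infinite, of balls of radius $r$ needed to cover $B(x,R)$. The *lower dimension* $\dim_L X$ is the supremum of those $s\ge0$ for which there is $c>0$ with

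$$N(x,R,r)\ge c\,(R/r)^s\qquad(x\in X,\ 0<r<R<\operatorname{diam}X).\tag{1}$$

A *measure* is a nonzero Borel measure that is finite on bounded sets. It extends in the usual way to a Borel regular outer measure, which is the convention of [KL]. The *lower regularity dimension* $\dim_L\mu$ of a fully supported measure is the supremum of those $t\ge0$ for which there is $C$ with

$$\mu(B(x,r))\le C\,(r/R)^t\,\mu(B(x,R))\qquad(x\in X,\ 0<r<R<\operatorname{diam}X).\tag{2}$$

The space has the *finite doubling property* if $N(x,2r,r)<\infty$ for all $x$ and $r$. It is *doubling* if these numbers are bounded.

### Previous results

Bylund and Gudayol [BG], building on Vol'berg–Konyagin [VK] and Luukkainen–Saksman [LS], showed that $\dim_L\mu$ can be made arbitrarily close to $\dim_LX$ on a complete doubling space. Käenmäki and Lehrbäck weakened the doubling assumption.

**Theorem** ([KL, Theorem 3.2]). *Let $X$ be a uniformly perfect complete metric space with the finite doubling property. For each $\varepsilon>0$ there is a fully supported measure $\mu$ with $\dim_L\mu>\dim_LX-\varepsilon$.*

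If $\dim_LX=\infty$, this means that $\dim_L\mu$ can be made arbitrarily large, as in the introduction of [KL].

Later, Hare, Mendivil and Zuberman [HMZ] showed that every value in $(0,\dim_LX)$ occurs as $\dim_L\mu$ when $X\subset\mathbb R$ is compact. Suomala [S, Theorem 4.1] sketched a proof of the same statement for complete doubling spaces, using the construction of [KL].

The proof in [KL] is the simplest I know in its generality. It starts from the nested cubes of Käenmäki, Rajala and Suomala [KRS], gives different weights to central and peripheral subcubes, and applies Carathéodory's construction. A ball can straddle cube boundaries over many generations. The verification of (2) therefore needs a case analysis based on the last generation in which the ball meets a central subcube. The arguments in [HMZ] and [S] use the same cubes.

### What is new

The main contribution is a simpler proof, which also gives a stronger statement.

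**Theorem 1.** *Let $X$ be complete and separable, and let $0<t<\dim_LX$. Then there is a fully supported measure $\mu$ that satisfies (2) with exponent $t$, and $\dim_L\mu=t$.*

This contains the Käenmäki–Lehrbäck theorem. The finite doubling property makes balls totally bounded, so it implies separability. Uniform perfectness is equivalent to $\dim_LX>0$, but we do not need that fact: if $\dim_LX=0$, any fully supported measure will do, such as $\sum_n2^{-n}\delta_{z_n}$ with $(z_n)$ dense.

The idea is that **inequality (2) is linear in $\mu$, and an Ahlfors regular measure on a subset satisfies it at every point of $X$, including points off the subset.** Full support can therefore be obtained at the end, by addition. We never partition $X$, so there are no cube boundaries to analyse.

The Cantor construction we use is standard. Compare the regular subsets in [J, Lemma 5.1], and especially the strongly $(k,l)$-regular sets of Balka, Elekes and Kiss [BEK], which select points as in Step 1 below. We give the construction in full and use no result from these papers.

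Section 2 is the whole proof of Theorem 1. Sections 3 and 4 are independent of it and of each other. Section 3 shows that Theorem 1 fails at $t=\dim_LX$. This answers the question that ends [KL], to which I know of no earlier answer. Section 4 gives a new proof of the known doubling version, [KL, Theorem 3.4].

## 2. Proof of Theorem 1

If $X$ is bounded, rescale so that $\operatorname{diam}X=1$, put $T=[0,1)$, and let the *levels* be the integers $k\ge0$. If $X$ is unbounded, put $T=[0,\infty)$ and let the levels be all integers.

**Step 1: splitting a ball.** Choose $s>t$ and $c>0$ satisfying (1). Fix an integer $K$ so large that $\rho=K^{-1/t}$ satisfies
$$\rho<1/8\qquad\text{and}\qquad c(8\rho)^{-s}=c\,8^{-s}K^{s/t}\ge K.$$
Let $y\in X$ and let $k$ be a level. By (1), fewer than $K$ balls of radius $4\rho^{k+1}$ cannot cover $B(y,\rho^k/2)$. Choosing points one at a time, we find $y_0=y,y_1,\dots,y_{K-1}$ in $B(y,\rho^k/2)$ with mutual distances greater than $4\rho^{k+1}$.

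Fix such a choice for each pair $(y,k)$, and call the balls $B(y_i,\rho^{k+1})$ the *children* of $B(y,\rho^k)$. They lie in their parent, they are more than $2\rho^{k+1}$ apart, and the first is concentric with the parent.

**Step 2: a Cantor measure through a given point $z\in X$.** An interval of level $k$ is an interval $J=[jK^{-k},(j+1)K^{-k})\subset T$ with $j\in\mathbb Z$. Assign to it a ball $B_J$ of radius $\rho^k$ by two rules:

- the initial interval $[0,K^{-k})$ receives $B(z,\rho^k)$;
- the $K$ subintervals of $J$ of level $k+1$ receive, in order, the children of $B_J$.

The rules are consistent because first children are concentric with their parents. They reach every interval because every interval lies in an initial one.

Two distinct intervals of level $k$ have a smallest common ancestor, of some level $m<k$. Their balls are therefore more than $2\rho^{m+1}\ge2\rho^k$ apart. Hence

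$$\text{any ball of radius }\rho^k\text{ meets }B_J\text{ for at most one }J\text{ of level }k.\tag{3}$$

For $u\in T$, the balls $B_J$ with $J\ni u$ are nested. By completeness, their centres converge to a point $f(u)$. The map $f:T\to X$ is Borel, being a pointwise limit of step functions. It satisfies $f(J)\subset B_J$ and $f(0)=z$. Let $\nu_z$ be the image of Lebesgue measure under $f$.

Given $0<r<\operatorname{diam}X$, take the level $k$ with $\rho^{k+1}<r\le\rho^k$, so that $K^{-k-1}<r^t\le K^{-k}$. By (3), $f^{-1}(B(x,r))$ lies in a single interval of level $k$. On the other hand, $f^{-1}(B(f(u),2r))$ contains the interval of level $k+1$ that contains $u$. Thus

$$\nu_z(B(x,r))\le Kr^t\quad(x\in X),\qquad\quad \nu_z(B(y,2r))\ge r^t/K\quad(y\in f(T)).\tag{4}$$

**Step 3: adding the measures.** We claim that for all $x\in X$ and $0<r<R<\operatorname{diam}X$,

$$\nu_z(B(x,r))\le K^2(3r/R)^t\,\nu_z(B(x,R)).\tag{5}$$

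This is trivial if $r>R/3$ or if $B(x,r)$ misses $f(T)$. Otherwise, pick $y\in B(x,r)\cap f(T)$. Then $B(x,R)\supset B(y,2R/3)$, so (4) gives $\nu_z(B(x,R))\ge(R/3)^t/K$ and $\nu_z(B(x,r))\le Kr^t$. This proves (5).

Now let $z_1,z_2,\dots$ be dense in $X$, and set

$$\mu=\sum_{n\ge1}2^{-n}\nu_{z_n}.$$

Since $K$ does not depend on $z$, summing (5) gives (2). If $X$ is bounded, $\mu$ is a probability measure. If not, it is finite on balls by (4). Also by (4),
$$\mu(B(z_n,2r))\ge2^{-n}r^t/K\qquad(0<r<\operatorname{diam}X).$$
So $\mu$ has full support. The same bound rules out (2) with any exponent $\tau>t$, since that would give $\mu(B(z_1,r))=O(r^\tau)$ as $r\to0$. Hence $\dim_L\mu=t$. $\qquad\blacksquare$

**Remark.** Neither hypothesis can be dropped. If $X$ carries a fully supported measure, then every disjoint family of balls is countable, so $X$ is separable. The incomplete space $\mathbb Q\cap[0,1]$ has lower dimension $1$, but every measure on it has an atom and so fails (2) for every $t>0$.

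## 3. First supplement: the endpoint need not be attained

Käenmäki and Lehrbäck ask whether some space satisfying their hypotheses has $\dim_L\mu<\dim_LX$ for every fully supported $\mu$. The answer is yes, even on the line.

**Proposition 2.** *There is a compact set $X\subset[0,1]$ with $\dim_LX=1$ such that $\dim_L\mu<1$ for every fully supported measure $\mu$ on $X$.*

We join a sequence of Cantor sets with short segments attached in their gaps. Each piece resembles [KL, Example 5.2]. The final argument mirrors those for the upper dimension in [VK, Theorem 4] and [KL, Theorem 5.1].

*Proof.* For $j\ge1$ put
$$\delta_j=2^{-j},\qquad\lambda_j=(1-\delta_j)/2\in[1/4,1/2),\qquad I_j=[2^{-j},2^{1-j}].$$
The *$j$-intervals* are $I_j$ and, recursively, the two children of each $j$-interval $I$. These children are the closed subintervals of length $\lambda_j|I|$ at the two ends of $I$. Let $E_j$ be the resulting Cantor set, and put $F=\{0\}\cup\bigcup_jE_j$.

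For a $j$-interval $I$, let $a_I\in F$ be the right endpoint of its left child, and put $S_I=[a_I,a_I+\delta_j^4|I|]$. Let $X$ be the union of $F$ and all the segments $S_I$. It is obtained from $[0,1]$ by deleting the open intervals $(a_I+\delta_j^4|I|,\,a_I+\delta_j|I|)$. So $X$ is compact and has diameter $1$.

**The lower dimension is $1$.** Let $0<R<1$. If $y\in F$, then $[y-R,y+R]$ contains a $j$-interval of length at least $R/4$, for some $j$. Indeed, if $y\le R$, take the largest $I_j$ inside $[0,R]$. If $y>R$ and $y\in E_j$, then $|I_j|>R/2$, and we take the largest $j$-interval that contains $y$ and has length at most $R$.

Now let $x\in X$. If $B(x,R/2)$ meets $F$, then $[x-R,x+R]$ contains a $j$-interval of length at least $R/8$. Otherwise $x$ lies in some $S_I$ with $a_I<x-R/2$, so $[x-R/2,x]\subset X$.

Fix $0<t<1$ and choose $j_0$ such that $2\lambda_j^t\ge1$ for all $j\ge j_0$. Let $0<r<R$. Since each $j$-interval $I$ contains $S_I$, one of the following holds.

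- The ball $B(x,R)\subset X$ contains a segment of length $\delta_{j_0}^4R/8$. Then $N(x,R,r)\ge\delta_{j_0}^4R/(16r)$.
- It contains $X\cap I$ for a $j$-interval $I$ with $j\ge j_0$ and $|I|\ge R/8$. Let $n\ge0$ be least with $\lambda_j^n|I|\le2r$. If $n\ge1$, the left endpoints of the $2^{n-1}$ descendants of $I$ of generation $n-1$ are more than $2r$ apart. Hence, also when $n=0$,
$$N(x,R,r)\ge2^{n-1}\ge\tfrac12\lambda_j^{-nt}\ge\tfrac12\bigl(R/(16r)\bigr)^t.$$

Thus (1) holds with every exponent $t<1$. Since $X\subset\mathbb R$, we have $\dim_LX=1$. In particular, $X$ is uniformly perfect.

**No measure attains it.** Let $\mu$ be fully supported. We may assume $\dim_L\mu>1/2$, so that (2) holds with exponent $1/2$ and some constant $C$. For a $j$-interval $I$ we have $S_I\subset B(a_I,\delta_j^4|I|)$ and $B(a_I,|I|/4)\subset I$. Therefore
$$\mu(S_I)\le2C\delta_j^2\,\mu(I).$$
Fix $j$ so large that $p=\frac12-C\delta_j^2$ exceeds $\lambda_j=\frac12-\frac12\delta_j$.

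The set $X\cap I$ is covered by $S_I$ and the two children of $I$. So one child has measure at least $p\,\mu(I)$. Starting from $I_j$ and always choosing such a child, we find $x\in E_j$ with
$$\mu(B(x,\lambda_j^n|I_j|))\ge p^n\mu(I_j)\qquad(n\ge0).$$
Full support gives $\mu(I_j)>0$. Hence (2) can hold with exponent $\tau$ only if $p\le\lambda_j^\tau$. It follows that $\dim_L\mu\le\log p/\log\lambda_j<1$. $\qquad\blacksquare$

## 4. Second supplement: doubling measures

On a doubling space, Käenmäki and Lehrbäck modify their construction so that the measure is also doubling [KL, Theorem 3.4]. The sum in Section 2 need not be doubling. We give a separate argument, again without cubes, which proves the stronger two-sided theorem of Bylund and Gudayol for metric spaces.

The Assouad dimension $\dim_AX$ is the infimum of those $s$ for which there is $C$ with $N(x,R,r)\le C(R/r)^s$ for all $x$ and $0<r<R$. It is finite exactly when $X$ is doubling.

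**Theorem 3** (Bylund–Gudayol [BG]). *Let $X$ be complete, and let $0<t<\dim_LX\le\dim_AX<s<\infty$. Then there are a fully supported doubling measure $\mu$ and a constant $C$ such that*

$$C^{-1}\Bigl(\frac rR\Bigr)^s\le\frac{\mu(B(x,r))}{\mu(B(x,R))}\le C\Bigl(\frac rR\Bigr)^t\qquad(x\in X,\ 0<r<R<\operatorname{diam}X).\tag{6}$$

As in [VK] and [LS], we pass mass through finer and finer nets and take a weak limit. We move the mass with an exponential kernel, which makes neighbouring masses comparable automatically. This property of exponential weights is familiar from other settings, such as [MT].

*Proof.* Fix $t<t'<\dim_LX$ and $\dim_AX<s'<s$. The number $0<\rho\le1/4$ will be chosen below. For $k\in\mathbb Z$, put $d_k=\rho^{-k}d$, let $V_k$ be a maximal $\rho^k$-separated subset of $X$, and define
$$Z_k(x)=\sum_{y\in V_{k+1}}e^{-d_k(x,y)}\ge e^{-1}.$$
For $i\ge1$, the ball $B(x,i\rho^k)$ contains $O(i^{s'})$ points of $V_k$ and $O((i/\rho)^{s'})$ points of $V_{k+1}$. Summing over annuli gives

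$$\sum_{y\in V_k}e^{-d_k(x,y)/4}\le A,\qquad Z_k(x)\le\sum_{y\in V_{k+1}}e^{-d_k(x,y)/4}\le A\rho^{-s'},\tag{7}$$

with $A\ge1$ independent of $x$, $k$ and $\rho$. The balls of radius $\rho^{k+1}$ centred in $V_{k+1}\cap B(x,2\rho^k)$ cover $B(x,\rho^k)$. So by (1), after enlarging $A$, we also have $Z_k\ge A^{-1}\rho^{-t'}$ whenever $\rho^k<\operatorname{diam}X$.

**Masses.** Fix $n\ge1$. Define functions on $X$ by $m_{-n}\equiv1$ and
$$m_{k+1}(y)=\sum_{x\in V_k}m_k(x)\,\frac{e^{-d_k(x,y)}}{Z_k(x)}\qquad(k\ge-n).$$
Since $d_{k-1}=\rho d_k$, the triangle inequality gives

$$m_k(x)\le e^{\rho d_k(x,y)}\,m_k(y)\qquad(x,y\in X).\tag{8}$$

Insert (8) into the definition of $m_{k+1}$. Keeping one term with $d_k(x,y)\le1$ for the lower bound, and using (7), we get
$$e^{-2}A^{-1}\rho^{s'}\le \frac{m_{k+1}}{m_k}\le \frac{A}{\inf Z_k}.$$
In particular, by induction, every $m_k$ is positive and finite. As $A$ does not depend on $\rho$, we may now fix $\rho$ so small that

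$$m_{k+1}\ge\rho^sm_k\ \text{ always},\qquad m_{k+1}\le\rho^tm_k\ \text{ if }\rho^k<\operatorname{diam}X.\tag{9}$$

From here on, constants may depend on $\rho$, but not on $n$, the levels, the points or the radii.

**Balls.** Put $\sigma_n=\sum_{y\in V_n}m_n(y)\delta_y$. For $-n\le k\le n$, consider the Markov chain $Y_k,\dots,Y_n$ that starts at $y\in V_k$ and moves from $v\in V_j$ to $w\in V_{j+1}$ with probability $e^{-d_j(v,w)}/Z_j(v)$. By the definition of the masses,

$$\sigma_n(B)=\sum_{y\in V_k}m_k(y)\,\mathbb P_y(Y_n\in B).\tag{10}$$

By (7),
$$\mathbb E\bigl[e^{d_j(Y_j,Y_{j+1})/2}\mid Y_j\bigr]\le M:=eA\rho^{-s'}.$$
By Jensen's inequality, replacing $d_j$ with $d_k=\rho^{j-k}d_j$ improves this bound to $M^{\rho^{j-k}}$. The triangle inequality and successive conditioning then give $\mathbb E_y\,e^{d_k(y,Y_n)/2}\le M^2$. Hence
$$\mathbb P_y\bigl(d_k(y,Y_n)\ge u\bigr)\le M^2e^{-u/2}\qquad(u\in\mathbb R).$$
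Fix $L\ge1/\rho$ with $M^2e^{-(L-1)/2}\le1/2$. We claim that

$$\frac{m_k(x)}{2e}\le\sigma_n(B(x,L\rho^k))\le AM^2e^{L/2}\,m_k(x).\tag{11}$$

For the lower bound, keep one term of (10) with $d_k(x,y)\le1$ and use (8). For the upper bound, the term indexed by $y$ is at most
$$m_k(x)\,e^{\rho d_k(x,y)}\,M^2e^{(L-d_k(x,y))/2},$$
and we sum using (7) and $\rho\le1/4$.

Given $0<r<R$, choose $j\le k$ with $L\rho^{j+1}<R\le L\rho^j$ and $L\rho^{k+1}<r\le L\rho^k$. For large $n$, (9) and (11) show that $\sigma_n(B(x,r))/\sigma_n(B(x,R))$ is comparable to $m_k(x)/m_j(x)$. By (9), this last ratio is at least $\rho^{s(k-j)}$. If $R<\operatorname{diam}X$, it is also at most $\rho^{t(k-j)}$, because $\rho^j<R$.

Thus, for each pair $r<R$, the measures $\sigma_n$ satisfy (6) for all large $n$, with one fixed constant. The left inequality holds even without the restriction $R<\operatorname{diam}X$.

**Limit.** Fix $o\in X$ and normalise so that $\sigma_n(B(o,1))=1$ for large $n$. The left inequality in (6) then bounds the masses $\sigma_n(B)$ for each ball $B$. Balls are compact, since $X$ is complete and doubling. So a subsequence converges vaguely to a Radon measure $\mu$, and along it
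$$\limsup_n\sigma_n(B(x,r))\le\mu(B(x,r))\le\liminf_n\sigma_n(B(x,2r))\le C'\liminf_n\sigma_n(B(x,r)).$$
Both inequalities in (6), with denominators cleared, therefore pass to $\mu$ with a larger constant. Finally, $\mu(B(o,1))\ge1$, so the unrestricted left inequality shows that $\mu$ is doubling and fully supported. $\qquad\blacksquare$
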